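\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\begin{document}
\title{{\bf Sharp detailed balance relation for horizon absorption in a finite time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In ordinary thermodynamics, the irreversibility of a transition is limited by the heat it releases, divided by the temperature. For a horizon that absorbs a mass $m$, the corresponding quantity is the entropy gain $\Delta\mathcal A/4=m/T$. We show that if the process takes place near the horizon and lasts a Killing time $\tau$, only a fraction $\tanh(\pi T\tau)$ of this gain enters the macroscopic detailed balance relation. The result is exact for a Rindler horizon. It holds at any coupling, in every quantum field theory with the Bisognano--Wichmann property, whatever the motion of the object, and the fraction is optimal. It gives the sharp lower bound $2m/[T(1+e^{2\pi T\tau})]$ for the entropy production. The proof rests on a new inequality for localized operators, which also lowers the Bekenstein-type bound $2\pi RE$ to $\pi R(E+\sqrt{E^2-p^2})$ for a state of momentum $p$.
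\end{abstract}

\section{Introduction}

Since the work of Bekenstein and Hawking \cite{Bek,Haw}, a horizon of area $\mathcal A$ and surface gravity $\kappa$ has been assigned an entropy $\mathcal A/4$ and a temperature $T=\kappa/2\pi$, in Planck units. The area also governs microscopic transition probabilities \cite{MP}, and this leads to fluctuation theorems from which the generalized second law follows \cite{Iso}. That law has been proved for rapidly changing fields \cite{Wall}. More recently, fluctuation relations have been derived for gravitational algebras \cite{Cirafici,LM} and for local Rindler horizons \cite{Basso}.

For macroscopic states $A$ and $B$ of a system in a thermal bath, microscopic reversibility implies \cite{England,Ruelle}
\begin{equation}
\ln\frac{\pi(B\to A)}{\pi(A\to B)}+\Delta S+\frac{m}{T}\geq0, \label{old}
\end{equation}
where $\Delta S$ is the entropy change of the system and $m$ is the energy given to the bath. Gomez and Paiva \cite{GP} adapted this scheme to a Schwarzschild black hole of mass $M$ that absorbs an object during a time $\tau$. They proposed an internal entropy production of at least $m/T-2\pi m^2+3\ln m$. Their argument does not establish this bound. It uses the heuristic estimate $\pi(B\to A)\sim m^{-3}$, and its leading term cancels once the full area change $\Delta\mathcal A/4=m/T+4\pi m^2$ is inserted. Still, it raises a definite question: must an absorption produce an entropy proportional to $m/T$, and with what coefficient?

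Relation (\ref{old}) cannot decide this, because it does not contain the duration, and a slow absorption can be reversible \cite{UW}. The duration is known to matter. A weakly coupled detector that operates for a fixed time violates detailed balance at large energy gaps \cite{FJL}. For conformal fields, the modular flow of a double cone \cite{HL} assigns a higher temperature to an observer with a finite lifetime \cite{MR}.

In this work we answer the question in the near-horizon geometry, for arbitrary interacting fields. We prove that every process of Killing duration $\tau$ obeys
\begin{equation}
\ln\frac{\pi(B\to A)}{\pi(A\to B)}+\Delta S+\eta\,\frac{m}{T}\geq0,\qquad \eta=\tanh(\pi T\tau), \label{main}
\end{equation}
and that no smaller $\eta$ is possible, for any choice of the initial and final events.

The closest rigorous results are Bekenstein-type bounds. Blanco and Casini obtained one by comparing two parallel wedges \cite{BC}. Longo proved that a state of energy $E$, localized in a width $2R$, has relative entropy at most $2\pi RE$ \cite{Longo}; see also \cite{HLM}. For chiral conformal fields the sharp coefficient is known \cite{BW26}. The two-wedge argument suffices for (\ref{main}) only when the process ends at the same distance from the horizon at which it began. For a falling object we need a stronger inequality, Eq.~(\ref{key}) below, which also improves Longo's bound.

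In section 2 we define the process and reduce the problem to a single microscopic transition. In section 3 we prove (\ref{main}). In section 4 we deduce the bound for the entropy production and show that both results are optimal. Section 5 contains our conclusions.

\section{Localized transitions and macroscopic irreversibility}

At distances small compared with its radius, a non-extremal horizon is a Rindler horizon. We use inertial coordinates $(x^0,z,\mathbf y)$ and put $U=z-x^0$, $V=z+x^0$. The exterior is the wedge $U,V>0$, and the Killing time is $t=(2\kappa)^{-1}\ln(V/U)$.

Suppose that the process begins at $(U,V)=(U_2,V_1)$ and ends at $(U_1,V_2)$, where $0<U_1<U_2$ and $0<V_1<V_2$. Every causal curve between these events stays in the closure of
\[
O=\{U_1<U<U_2,\ V_1<V<V_2,\ \mathbf y\ \text{arbitrary}\}.
\]
The elapsed Killing time $\tau$ is given by
\begin{equation}
\kappa\tau=\alpha_U+\alpha_V,\qquad \alpha_U=\tfrac12\ln\frac{U_2}{U_1},\qquad \alpha_V=\tfrac12\ln\frac{V_2}{V_1}, \label{tau}
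\end{equation}
and $\eta=\tanh(\kappa\tau/2)$.

The fields are described by a Poincar\'e covariant net of observable algebras $\mathfrak A(O)$, with positive energy and vacuum $\Omega$. The vacuum is the near-horizon form of the Hartle--Hawking state. Let $H$ be the inertial energy, $P$ the momentum along $z$, and $K$ the boost generator about $U=V=0$, so that $\kappa K$ is the Killing energy. We assume the Bisognano--Wichmann property, which is a theorem for Wightman fields \cite{BW}. It states that there is an antiunitary involution $J$, commuting with $H$ and $P$ and anticommuting with $K$, such that
\begin{equation}
a^*\Omega=Je^{\mp\pi K}a\Omega . \label{BW}
\end{equation}
The upper sign applies to observables $a$ of the wedge $U,V>0$, and the lower sign to those of the wedge $U,V<0$. By covariance, the same holds for translated wedges.

The object is a quantum system with any finite number of states, and the fields start in $\Omega$. A \emph{process of duration $\tau$} is a unitary $\mathcal U$ on object and fields whose matrix elements $a_{ji}=\langle j|\mathcal U|i\rangle$ belong to $\mathfrak A(O)$. This describes any interaction confined to $O$, however strong. The reverse process is $\mathcal U^*$, again with the fields in $\Omega$. Thus
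\begin{equation}
\pi(i\to j)=\|a_{ji}\Omega\|^2,\qquad \pi(j\to i)=\|a_{ji}^*\Omega\|^2,\qquad
m_{ij}=\kappa\,\frac{\langle a_{ji}\Omega,Ka_{ji}\Omega\rangle}{\|a_{ji}\Omega\|^2}.
\end{equation}
Here $m_{ij}$ is the mean Killing energy handed to the fields in the transition, as in the usual counting statistics \cite{Basso}. This energy falls through the horizon, and the first law converts it into an area change $\Delta\mathcal A/4=m_{ij}/T$ \cite{JP}. By (\ref{BW}), the two probabilities vanish together, and the negative part of $K$ has finite mean. We may take $m_{ij}<\infty$, since otherwise there is nothing to prove.

Following \cite{England}, let $A$ and $B$ be sets of initial and final states, with positive distributions $\rho(i|A)$ and $\rho(j|B)$, and define
\[
\pi(A\to B)=\sum_{i\in A,\,j\in B}\rho(i|A)\,\pi(i\to j),\qquad
\pi(B\to A)=\sum_{i\in A,\,j\in B}\rho(j|B)\,\pi(j\to i).
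\]
Let $\langle\cdots\rangle_{A\to B}$ be the average with weights $\rho(i|A)\pi(i\to j)/\pi(A\to B)$, and put
\[
m=\langle m_{ij}\rangle_{A\to B},\qquad
\Delta S=\Big\langle\ln\frac{\rho(i|A)}{\rho(j|B)}\Big\rangle_{A\to B},\qquad
L_{ij}=\ln\frac{\pi(i\to j)}{\pi(j\to i)}.
\]
Jensen's inequality gives
\begin{equation}
\frac{\pi(B\to A)}{\pi(A\to B)}=\Big\langle\frac{\rho(j|B)}{\rho(i|A)}\,e^{-L_{ij}}\Big\rangle_{A\to B}\geq\exp\big[-\Delta S-\langle L_{ij}\rangle_{A\to B}\big]. \label{coarse}
\end{equation}
Applied to (\ref{BW}), it also gives $L_{ij}\leq m_{ij}/T$. This is the Roepstorff--Araki--Sewell inequality \cite{BR}, and it leads back to (\ref{old}). To obtain (\ref{main}) we must show that $L_{ij}\leq\eta\,m_{ij}/T$.

\section{Detailed balance for absorption in a finite time}

We call a vector $\psi$ \emph{localized in $O$} if it lies in the domain of the closure of the map $a\Omega\mapsto a^*\Omega$, $a\in\mathfrak A(O)$, and we write $\psi^\sharp$ for its image. For a unit vector we put $L=-\ln\|\psi^\sharp\|^2$. Our aim is the inequality $L\leq2\pi\eta\langle K\rangle$.

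It is enough to treat \emph{regular} vectors, for which $\psi$ is in the domain of $K$ and both $\psi$ and $\psi^\sharp$ are in the domain of $H^2$. To see this, let $\chi$ be the Fourier transform of a smooth, even probability density of compact support. The vector $\chi(\epsilon H)\chi(\epsilon'K)\psi$ is an average of translates and boosts of $\psi$. It is regular, it is localized in a slightly larger region, and its image is $\chi(\epsilon H)\chi(\epsilon'K)\psi^\sharp$. The commutator $[K,\chi(\epsilon H)]=i\epsilon P\chi'(\epsilon H)$ is uniformly bounded and tends strongly to zero. Hence $L$ and $\langle K\rangle$ converge when $\epsilon\to0$ and then $\epsilon'\to0$. So do $\langle H\rangle$ and $\langle P\rangle$, if $\langle H\rangle$ is finite.

A boost changes neither $K$ nor $\alpha_U,\alpha_V$, so we may assume $U_2-U_1=V_2-V_1=2R$. Then $O$ is the causal development of a slab of width $2R$, centred at $U=R\coth\alpha_U$, $V=R\coth\alpha_V$. The boost generator about this centre is
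\begin{equation}
K_0=K-R\coth\alpha_U\,\frac{H+P}{2}-R\coth\alpha_V\,\frac{H-P}{2}. \label{K0}
\end{equation}
Let $J_0$ be the corresponding translate of $J$, and write
\[
E=\langle H\rangle,\qquad p=\langle P\rangle,\qquad k=\langle K_0\rangle,\qquad \mu=\sqrt{E^2-p^2}.
\]
The region $O$ is the intersection of a right wedge and a left wedge, with edges at distance $R$ from the centre. Therefore (\ref{BW}) gives
\begin{equation}
\psi^\sharp=e^{iRP}J_0e^{-\pi K_0}e^{-iRP}\psi=e^{-iRP}J_0e^{\pi K_0}e^{iRP}\psi. \label{two}
\end{equation}
Since $e^{\pm iRP}K_0e^{\mp iRP}=K_0\pm RH$, Jensen's inequality yields the two-wedge bounds
\begin{equation}
L\leq2\pi(RE+k),\qquad L\leq2\pi(RE-k). \label{wedge}
\end{equation}
With (\ref{K0}), their convex combinations give only the coefficient $\tanh\max(\alpha_U,\alpha_V)$ in place of $\eta$. We shall prove that, \emph{for every $\lambda\in[-1,1]$,}
\begin{equation}
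L\leq b(\lambda):=2\pi\lambda k+\pi R\big[(1+\lambda^2)E+(1-\lambda^2)\mu\big]. \label{key}
\end{equation}
The idea is that the forward and reverse amplitudes are values of one band-limited function of the energy, on the two sides of the mass gap. The proof has three steps.

\medskip
\emph{The first step} is an inequality for band-limited functions. Let
\[
G(\omega)=(2\pi)^{-1/2}\int_{-R}^Rf(x)e^{i\omega x}dx,\qquad (1+|\omega|)G\in L^2(\mathbb R).
\]
Put $x=R\tanh s$, represent $G$ by the function $f(x)(dx/ds)^{1/2}$ in $L^2(ds)$, and let $D=i\partial_s$. The operator $RD$ acts on $f$ as $i(R^2-x^2)\partial_x-ix$, and on $G$ as $R^2\omega+\partial_\omega\omega\partial_\omega$. Our assumption places $G$ in its domain.

The form $\int_0^\infty\overline{G_1}G_2\,d\omega$ has kernel $[2\pi i(x-x'-i0)]^{-1}$, which in the variable $s$ becomes $[2\pi i\sinh(s-s'-i0)]^{-1}$. By Fourier transformation, this is the operator $(1+e^{-\pi D})^{-1}$. We have recovered the classical diagonalization of the finite Hilbert transform \cite{KP}. The form $\int_{-\infty}^0\overline{G_1}G_2\,d\omega$ is then the complementary operator $e^{-\pi D}(1+e^{-\pi D})^{-1}$. For any real $\ell$ we have $\ell-\pi D\leq e^{\ell-\pi D}$. Multiplying by $(1+e^{-\pi D})^{-1}$, taking the expectation value and integrating by parts, we obtain
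\begin{equation}
\int_0^\infty\Big[(\ell-\pi R\omega)|G|^2+\frac{\pi\omega}{R}|G'|^2\Big]d\omega\leq e^{\ell}\int_{-\infty}^0|G|^2d\omega. \label{band}
\end{equation}

\medskip
\emph{The second step} applies (\ref{band}) at each value of the mass. Consider any positive energy representation of $H,P,K_0,J_0$ in which $\mathsf M=\sqrt{H^2-P^2}$ has no kernel, and a regular vector $\Psi$ that satisfies (\ref{two}).

The rapidity $\theta=\operatorname{artanh}(P/H)$ and $K_0$ form a Weyl pair commuting with $\mathsf M$. By the Stone--von Neumann theorem, the Hilbert space is $L^2(d\theta)$ tensored with a multiplicity space. The operator $J_0$ is complex conjugation tensored with a conjugation that commutes with $\mathsf M$. Diagonalizing $\mathsf M$, we get a direct integral of copies of $L^2(d\theta)$, on each of which $\mathsf M$ is a number and
\[
H=w:=\mathsf M\cosh\theta,\qquad P=q:=\mathsf M\sinh\theta,\qquad K_0=i\partial_\theta,\qquad J_0\Psi=\overline\Psi .
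\]

In almost every copy, (\ref{two}) has the meaning familiar from modular localization \cite{BGL}. The function $e^{-iRq}\Psi$ belongs to the Hardy space of the strip $-\pi<\operatorname{Im}\theta<0$, the function $e^{iRq}\Psi$ belongs to that of $0<\operatorname{Im}\theta<\pi$, and
\[
\Psi(\theta-i\pi)=\overline{\Psi^\sharp(\theta)}=\Psi(\theta+i\pi).
\]
The boundary values match, so $\Psi$ extends to an entire function of period $2\pi i$. Moreover, $e^{-R|\operatorname{Im}q|}\Psi$ is bounded in $L^2$ uniformly on horizontal lines. The mean value property on discs of radius $\delta$ then gives
\[
|\Psi(\theta)|\leq C_\delta\exp\big(Re^\delta\,\mathsf M\cosh\operatorname{Re}\theta\big)\leq C_\delta\exp\big(Re^\delta(|w|+\mathsf M)\big)
\]
for every $\delta>0$.

It follows that the even part $F=\Psi(\theta)+\Psi(-\theta)$ is an entire function of $w$, of exponential type at most $R$. Regularity gives $(1+|w|)F\in L^2(dw)$. By the Paley--Wiener theorem, we may apply (\ref{band}) to $F$ as a function of $\omega=w+\mathsf M$. The half-line $\omega<0$ corresponds to $\operatorname{Im}\theta=\pi$, so the right-hand side is at most $2e^\ell\int w|\Psi^\sharp|^2d\theta$.

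Suppose that $2\pi R\mathsf M\leq\ell$. Then the integrand on the left is non-negative in the gap $0<\omega<2\mathsf M$, and we discard that interval. For $\omega>2\mathsf M$ we use
\[
|F'|^2\geq2c\operatorname{Re}(\overline F\,iF')-c^2|F|^2,\qquad c=-\lambda Rq/\omega,
\]
together with $qF'=\partial_\theta F$ and $q^2=\omega(w-\mathsf M)$. The result is
\[
\int_{\pm\theta>0}|q|\operatorname{Re}\big[\overline F(\ell-\mathsf B_\lambda)F\big]d\theta\leq2e^\ell\int w|\Psi^\sharp|^2d\theta
\]
for either sign, where
\[
\mathsf B_\lambda=2\pi\lambda K_0+\pi R\big[(1+\lambda^2)H+(1-\lambda^2)\mathsf M\big].
\]
Let $Z$ be the unitary reflection $\theta\to-\theta$. It commutes with $H$ and $\mathsf M$, and anticommutes with $P$ and $K_0$. Integrating over the copies, we find
\begin{equation}
\operatorname{Re}\big\langle Q(1+Z)\Psi,\,(\ell-\mathsf B_\lambda)(1+Z)\Psi\big\rangle\leq2e^\ell\langle\Psi^\sharp,H\Psi^\sharp\rangle, \label{weighted}
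\end{equation}
with $Q=|P|\,\mathbf 1(\pm P>0)\,\mathbf 1(2\pi R\mathsf M\leq\ell)$.

\medskip
\emph{The third step} removes $Q$, $Z$ and the restriction on the mass by taking tensor powers, a device also used in \cite{Longo}. If $L\leq2\pi R\mu$, we average this inequality and the two in (\ref{wedge}) with the weights
\[
\frac{1-\lambda^2}{2},\qquad\frac{(1+\lambda)^2}{4},\qquad\frac{(1-\lambda)^2}{4},
\]
and (\ref{key}) follows at once. So assume $L>2\pi R\mu$, and fix $L'$ with $2\pi R\mu<L'<L$. Since (\ref{wedge}) implies $L\leq2\pi RE$, we have $p\neq0$.

Let $\xi$ be a regular unit vector obeying (\ref{two}) in an irreducible massive representation. For example, take the mass-shell Fourier transform of a test function supported in the two-dimensional diamond. Then $\Psi_n=\xi\otimes\psi^{\otimes n}$ is regular, obeys (\ref{two}), and lies in a representation whose mass is bounded away from zero. We apply (\ref{weighted}) to it, with $\ell=nL'$ and with the sign of $p$. The right-hand side is $O(ne^{n(L'-L)})$, which tends to zero.

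On the left, $H$, $P$ and $K_0$ are sums of independent terms with finite variances. Acting on $\Psi_n$, the operators $H/n$, $P/n$ and $K_0/n$ therefore equal $E$, $p$ and $k$, up to vectors of norm $o(1)$. The same replacement is valid in any function of $(H/n,P/n)$ that grows at most linearly and is continuous at $(E,p)$. For $Z\Psi_n$ the values are $E$, $-p$ and $-k$. Consequently
\begin{align*}
n^{-1}Q(1+Z)\Psi_n&=|p|\,\Psi_n+o(1),\\
n^{-1}(\ell-\mathsf B_\lambda)(1+Z)\Psi_n&=[L'-b(\lambda)]\Psi_n+[L'-b(-\lambda)]Z\Psi_n+o(1).
\end{align*}
Also $\langle\Psi_n,Z\Psi_n\rangle\to0$, because $p\neq-p$. Dividing (\ref{weighted}) by $n^2$, we get $|p|\,[L'-b(\lambda)]\leq0$. Letting $L'\to L$ proves (\ref{key}).

\medskip
We now return to the horizon. Put $p_U=(E+p)/2$, $p_V=(E-p)/2$ and $r=\sinh\alpha_V/\sinh\alpha_U$, so that $\mu=2\sqrt{p_Up_V}$. We choose $\lambda=\eta$, for which $1+\eta^2=2\eta\coth\kappa\tau$ and $1-\eta^2=2\eta/\sinh\kappa\tau$. By (\ref{tau}),
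\[
\coth\alpha_U-\coth\kappa\tau=\frac{r}{\sinh\kappa\tau},\qquad \coth\alpha_V-\coth\kappa\tau=\frac{1}{r\sinh\kappa\tau}.
\]
Inserting (\ref{K0}) into (\ref{key}), we find that the momenta combine into a square:
\begin{equation}
L\leq b(\eta)=2\pi\eta\langle K\rangle-\pi R(1-\eta^2)\Big(\sqrt{rp_U}-\sqrt{p_V/r}\Big)^2. \label{square}
\end{equation}
Hence every microscopic transition obeys
\begin{equation}
\frac{\pi(j\to i)}{\pi(i\to j)}\geq\exp\Big[-\tanh(\pi T\tau)\,\frac{m_{ij}}{T}\Big]. \label{micro}
\end{equation}
Together with (\ref{coarse}), this proves the macroscopic relation (\ref{main}).

\section{The sharp bound for the entropy production}

The horizon gains an entropy $\Delta\mathcal A/4=m/T$, of which $-\Delta S$ is supplied by the object. The rest, $\Sigma=\Delta\mathcal A/4+\Delta S$, is the entropy produced in the process. Relation (\ref{main}) can be written as
\begin{equation}
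\Sigma\geq\ln\frac{\pi(A\to B)}{\pi(B\to A)}+\frac{2}{1+e^{\kappa\tau}}\,\frac mT. \label{prod}
\end{equation}
Now let $A$ and $B$ consist of the eigenvectors, with non-zero eigenvalue, of the initial and final density matrices of the object, and let $\rho$ be the eigenvalues. Then $\pi(A\to B)=1\geq\pi(B\to A)$, and $\Delta S$ is the change of von Neumann entropy. No estimate of the reverse probability is needed, and we obtain
\begin{equation}
\Delta S+\eta\,\frac{\Delta\mathcal A}{4}\geq0,\qquad\text{that is,}\qquad \Sigma\geq\frac{2}{1+e^{\kappa\tau}}\,\frac mT. \label{gsl}
\end{equation}

For an absorption, $m>0$, this is strictly stronger than the second law $\Sigma\geq0$. With the Schwarzschild value of $\kappa$ it reads
\[
\Sigma\geq\frac{16\pi Mm}{1+e^{\tau/4M}}.
\]
The term $m/T$ proposed in \cite{GP} is thus the correct bound for a sudden absorption, and it requires no additional degrees of freedom inside the black hole. For a slow absorption it is exponentially suppressed. Keeping $\Sigma$ below a value $\sigma\ll m/T$ takes a time of at least $\kappa^{-1}\ln(2m/\sigma T-1)$, which has the form of a scrambling time \cite{SS}.

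\medskip
We next show that \emph{for every region $O$, neither (\ref{main}) nor (\ref{gsl}) holds in all theories with a smaller $\eta$}. The example is a pointlike probe in free fall between the initial and final events, which emits one heavy particle.

Fix $\mu>0$ and $p\neq0$, let $E=\sqrt{p^2+\mu^2}$, and let $\phi$ be a free scalar field of mass $n\mu$ in four dimensions. Let $x\in(-R,R)$ be the proper time of the probe, which is at rest at the centre of the slab. Put
\[
x_*=\frac{\eta Rp}{E+\mu},\qquad \nu=\frac{n(E+\mu)(R^2-x_*^2)}{R},\qquad f(x)=e^{-i\nu s-\sqrt\nu\,(s-s_*)^2},
\]
where $x=R\tanh s$ and $x_*=R\tanh s_*$. Extended by zero, $f$ is smooth. For a positive integer $N$, define
\[
a=\int f(x)\,e^{in\mu x}\,(i\partial_z+np)^N\phi(x,\mathbf 0)\,dx,\qquad \hat f(\omega)=\int f(x)e^{i\omega x}dx .
\]
Up to a common constant, the one-particle wave functions of $\psi=a\Omega$ and $\psi^\sharp=a^*\Omega$ at momentum $(w,\mathbf q)$ are
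\[
\psi=(np+q_z)^N\hat f(n\mu+w),\qquad \overline{\psi^\sharp}=(np-q_z)^N\hat f(n\mu-w),
\]
and $K_0=iw\,\partial/\partial q_z$.

Consider first the forward amplitude as $n\to\infty$. The weight $|f|^2$ concentrates within $O(\nu^{-1/4})$ of $x_*$, where the frequency $\nu\,ds/dx$ equals $n(E+\mu)$. Direct differentiation gives
\[
\big\|(i\partial_x/n-E-\mu)^j(x-x_*)^{j'}f\big\|=o(\|f\|)\qquad\text{for } j+j'\geq1 .
\]
Thus $w/n$ concentrates at $E$ with all its moments, $i\hat f'$ may be replaced by $-x_*\hat f$, and $\|\psi\|$ behaves as a power of $n$. The direction of $\mathbf q$ has a limiting density proportional to $(p+|p|\cos\vartheta)^{2N}$. Taking $n\to\infty$ and then $N\to\infty$, we find
\begin{equation}
\big(\langle H\rangle,\langle P\rangle,\langle K_0\rangle\big)/n\longrightarrow(E,\,p,\,k),\qquad k=-x_*p=-\eta R(E-\mu). \label{limits}
\end{equation}

The reverse amplitude involves $\hat f(\omega)$ only for $\omega\leq0$. Move the contour to $\operatorname{Im}s=-y$, with $0<y<\pi/2$. There $\operatorname{Im}x<0$, so $|e^{i\omega x}|\leq1$, while
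\[
|f|=\exp\big[-\nu y+\sqrt\nu\,y^2-\sqrt\nu\,(\operatorname{Re}s-s_*)^2\big].
\]
The same shift applies to all derivatives of $f$ and of $xf$. Hence $|\hat f|+|\hat f'|\leq(1+|\omega|)^{-j}e^{-\nu y+o(\nu)}$ for every $j$. Letting $y\to\pi/2$, we get
\begin{equation}
\|\psi^\sharp\|^2+|\langle\psi^\sharp,K\psi^\sharp\rangle|\leq e^{-\pi\nu+o(\nu)}. \label{reverse}
\end{equation}

For the values (\ref{limits}) we have $\pi\nu/n=\pi R[E+\mu-\eta^2(E-\mu)]=b(\eta)$. Choose $p$ so that $p_V=r^2p_U$; if $r=1$, let $p\to0$ at the end. Then the square in (\ref{square}) vanishes, and $\ln(\|\psi\|^2/\|\psi^\sharp\|^2)$ is asymptotic to both $\pi\nu$ and $2\pi\eta\langle K\rangle$.

To turn $a$ into a process, write $a=\phi_1+i\phi_2$ with $\phi_1,\phi_2$ Hermitian, and couple a two-level object through
\[
\mathcal U=e^{-i\epsilon\sigma_x\phi_1}\,e^{-i\epsilon\sigma_y\phi_2}.
\]
Its matrix elements are combinations of Weyl operators of $O$. Acting on $\Omega$, they are
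\[
a_{10}=-i\epsilon a+O(\epsilon^3),\qquad a_{01}=-i\epsilon a^*+O(\epsilon^3),\qquad a_{00},a_{11}=1+O(\epsilon^2).
\]
We take $\epsilon\to0$ before the other limits. The choice $A=\{0\}$, $B=\{1\}$ has $\Delta S=0$, and it shows that $\eta$ is optimal in (\ref{main}).

For (\ref{gsl}), start from the mixture in which the state $0$ has probability $\rho_0=e^{-(1-\delta)\pi\nu}$, with $0<\delta<1$. The final density matrix is diagonal, because odd moments of the field vanish. By (\ref{reverse}), the transitions $1\to0$ are exponentially negligible compared with $0\to1$. To leading order,
\[
-\Delta S=\epsilon^2\rho_0\|\psi\|^2\,(1-\delta)\pi\nu,\qquad \frac mT=\epsilon^2\rho_0\|\psi\|^2\,\frac{\pi\nu}{\eta}.
\]
The ratio is $(1-\delta)\eta$ with $\delta$ arbitrarily small, so (\ref{gsl}) is optimal as well.

\medskip
The inequality (\ref{key}) also limits the entropy that the fields can carry. Let $\psi=v\Omega$, with $v\in\mathfrak A(O)$ an isometry. Its relative entropy with respect to the vacuum is $S_O=-\langle\psi,\ln\Delta_O\,\psi\rangle$, where $\Delta_O$ is the modular operator of $\mathfrak A(O)$ \cite{Longo}. Fix $S'<S_O$. In the $n$-fold product theory, let $\Phi_n$ be the projection of $\psi^{\otimes n}$ onto the spectral subspace $\Delta_O^{\otimes n}\leq e^{-nS'}$. This vector is localized in $O$, and $\|\Phi_n^\sharp\|^2\leq e^{-nS'}$. By the weak law of large numbers, $\|\Phi_n-\psi^{\otimes n}\|\to0$.

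Suppose that $E$ is finite, and choose $\delta>0$ with $\chi(\delta E)\neq0$. The vector $\chi(\delta H/n)\Phi_n$ is localized in a region that shrinks to $O$. Since $(H/n)\chi(\delta H/n)^2$ is uniformly bounded, we may replace $\Phi_n$ by $\psi^{\otimes n}$ when computing its norm, energy and momentum. After normalization it has $L\geq nS'-O(1)$, energy $nE+o(n)$ and momentum $np+o(n)$. We apply (\ref{key}) with $\lambda=0$, and let $n\to\infty$ and $S'\to S_O$. The same argument with $\chi(\delta K/n)$ and (\ref{square}) gives a second inequality, so that
\begin{equation}
S_O\leq\pi R\Big(E+\sqrt{E^2-p^2}\Big),\qquad S_O\leq\tanh(\pi T\tau)\,\frac{\Delta\mathcal A}{4}. \label{bek}
\end{equation}
The first is strictly stronger than Longo's bound $2\pi RE$ whenever $p\neq0$, by a factor that tends to two for ultrarelativistic states. We note that his proof does not assume the property (\ref{BW}).

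\medskip
Finally, we comment on the near-horizon approximation. It can be dropped when the process is null. Let $a$ be an observable of a free field on the Schwarzschild horizon, supported in an advanced time interval $2\tau$, which is the case $\alpha_U=0$ of (\ref{tau}). Let $a(t)$ be its Killing translates. In the Hartle--Hawking state, the function $C(t)=\langle a^*a(t)\rangle/\langle a^*a\rangle$ is analytic and bounded for $0<\operatorname{Im}t<1/T$. It satisfies $|C|\leq1$ on the lower edge and $|C|\leq e^{-L}$ on the upper edge. For real $|t|>2\tau$ the operators commute, so the second bound holds there too. Jensen's inequality and the two-constants theorem give, for small $y>0$,
\[
-my\leq\ln C(iy)\leq-\frac{2L}{\pi}\arctan\Big[\tan\frac{\pi Ty}{2}\,\coth(\pi T\tau)\Big].
\]
As $y\to0$, this is (\ref{micro}).

Far from the horizon, on the other hand, (\ref{micro}) fails. In a flat thermal bath, the probe constructed above has a reverse probability of at most $e^{-\pi\nu+o(n)}+e^{-n\mu/T+o(n)}$ times the forward one. For $p\to0$ and $\tau=2R$, the ratio $L/m$ then reaches $\min(\pi\tau,1/T)$, which exceeds $\eta/T$. The relation (\ref{main}) is therefore a property of horizons that a general bath at the same temperature does not share.

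\section{Conclusion}

We have treated absorption by a horizon as a transition driven by an interaction of finite duration. Locality, positivity of the energy and the thermal character of the vacuum imply the detailed balance relation (\ref{main}), in which the area term is multiplied by $\tanh(\pi T\tau)$. This factor depends only on the elapsed Killing time. It is independent of the trajectory of the object, the strength of the coupling and the field content, and a heavy free particle shows that it cannot be reduced. The remaining fraction of $\Delta\mathcal A/4$ is necessarily entropy production. This replaces the estimate of \cite{GP} by the sharp bound (\ref{gsl}).

The results assume a fixed background and fields that start in the vacuum, with the area change given by the first law. They are exact for a Rindler horizon, and they describe a black hole in the limit of a process small compared with its radius. Outside the null case we have not estimated the curvature corrections. It would be interesting to do so, and to find the corresponding factor in the throat of a nearly extremal charged or rotating black hole.

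\end{document}
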